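# Recurrence on homogeneous spaces of semisimple groups without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a Zariski-dense probability measure on a real semisimple algebraic group $G$. Bruère determined when the $\mu$-walk on $G/H$ is recurrent, assuming that $H$ is algebraic and that $\mu$ has an exponential moment. We solve the problem with no moment assumption, for every closed subgroup $H$ with amenable component group. The walk is either uniformly recurrent or uniformly transient. It is recurrent exactly when $H$ contains a maximal unipotent subgroup and one explicit random walk on $\mathbb R^d$, with independent steps, is recurrent.

## 1. Introduction

Let $G$ be the group of real points of a Zariski-connected semisimple real algebraic group, and assume that $G$ is noncompact. Let $\mu$ be a Borel probability measure on $G$. We assume throughout that $\mu$ is *Zariski-dense*, meaning that the semigroup $\Gamma=\bigcup_{n\ge1}\operatorname{supp}\mu^{*n}$ is Zariski-dense. Let $b_1,b_2,\dots$ be independent with law $\mu$, and put $g_n=b_n\cdots b_1$.

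We call the walk on a homogeneous space $X$ of $G$

- *uniformly recurrent* if there is a compact set $\Omega\subset X$ such that, for every $x\in X$, almost surely $g_nx\in\Omega$ infinitely often;
- *uniformly transient* if $\sup_{x\in X}\sum_n\mathbb P(g_nx\in\Omega)<\infty$ for every compact set $\Omega\subset X$.

In the second case $g_nx\to\infty$ almost surely, for every $x$.

Fix an Iwasawa decomposition $G=KAN$ with $A=\exp\mathfrak a$. Let $M=Z_K(A)$ and $P=MAN$. Let $\mathcal F=G/P$ be the flag variety, with base point $x_0$. Write $\mathfrak a^{++}$ for the open Weyl chamber and $\kappa:G\to\overline{\mathfrak a^{++}}$ for the Cartan projection. The *moments* of $\mu$ are those of $|\kappa(b_1)|$.

The Iwasawa cocycle $\sigma:G\times\mathcal F\to\mathfrak a$ is defined by $gk\in K\exp(\sigma(g,kx_0))N$ for $k\in K$. Let $\nu$ be the unique $\mu$-stationary probability measure on $\mathcal F$ [6, Proposition 10.1]. If $\mu$ has a first moment, its Lyapunov vector is $\lambda_\mu=\int\sigma\,d\mu\,d\nu$.

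### Previous results

The best result I know for this problem is the following.

**Theorem (Bruère [8]).** *Suppose that $H$ is algebraic and that $\mu$ has a finite exponential moment. The walk on $G/H$ is uniformly recurrent if $H$ contains a conjugate of $A'N$, where $A'\subset A$ has codimension at most $2$ and $\lambda_\mu\in\operatorname{Lie}A'$. Otherwise it is transient from every point.*

Parts of this statement are accessible with fewer moments. In the centred case, the cocycle is recurrent for $\nu$-almost every flag in codimension one under a first moment, by Atkinson [2]. The same holds in codimension two under a second moment, by Conze and Schmidt [11, 16] together with the central limit theorem of Benoist and Quint [5]. In a different direction, Bénard [3] treats discrete subgroups of rank-one groups, under a first moment and for almost every starting point.

### New results

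Let $\pi:P\to\mathfrak a$ be the homomorphism $man\mapsto\log a$. For a closed subgroup $H\supset N$, put
$$\mathfrak a_H=\operatorname{span}_{\mathbb R}\pi(H\cap P),\qquad E=\mathfrak a/\mathfrak a_H,\qquad d=\dim E .$$
A bar denotes projection to $E$. Let $\rho=\bar\sigma_*(\mu\otimes\nu)$ be the law of one stationary step of the cocycle, and let
$$\varphi(\theta)=\int e^{i\theta(\bar\sigma(g,x))}\,d\mu(g)\,d\nu(x)\qquad(\theta\in E^*)$$
be its characteristic function.

**Theorem A.** *Let $\mu$ be any Zariski-dense probability measure on $G$. Let $H$ be a closed subgroup such that the discrete group $H/H^\circ$ is amenable. Then the walk on $G/H$ is either uniformly recurrent or uniformly transient. More precisely:*

1. *If $H$ contains no conjugate of $N$, the walk is uniformly transient. If the Zariski closure of $H$ contains no conjugate of $N$, then $\sup_x\mathbb P(g_nx\in\Omega)$ decays exponentially for every compact $\Omega$.*
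2. *If $H\supset N$, the walk is uniformly recurrent if and only if the random walk on $E$ with **independent** steps of law $\rho$ is recurrent. Equivalently, $d=0$ or*
$$\sup_{0<s<1}\int_{|\theta|\le1}\operatorname{Re}\frac1{1-s\varphi(\theta)}\,d\theta=\infty .$$

The last equivalence is the Chung–Fuchs theorem [10], which holds with any ball centred at $0$ in place of the unit ball.

The theorem covers all algebraic subgroups, all closed connected subgroups and all closed amenable subgroups. The dichotomy can fail when $H/H^\circ$ is a nonabelian free group (Example 3).

Under a first moment, the criterion can be read off from $\lambda_\mu$ and the law of $\kappa(b_1)$.

**Corollary B.** *Let $H\supset N$ be as in Theorem A.*

1. *If $d\ge3$, the walk is uniformly transient for every Zariski-dense $\mu$.*
2. *Suppose that $\mu$ has a first moment. The walk is uniformly recurrent if and only if $\lambda_\mu\in\mathfrak a_H$ and the walk on $E$ with independent steps distributed as*
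$$\bar\kappa(b_1)-\mathbb E\bar\kappa(b_1)+\zeta$$
*is recurrent. Here $\zeta$ is an independent standard Gaussian vector.*

In particular, Bruère's criterion "$d\le2$ and $\lambda_\mu\in\mathfrak a_H$" holds under a first moment when $d\ne2$, and under a second moment when $d=2$. For $d=2$ it can fail even if all moments of order less than $2$ are finite (Example 2). Removing the moment assumption therefore changes the answer.

**Corollary C.** *Let $H$ be as in Theorem A. The space $G/H$ carries a uniformly recurrent Zariski-dense walk if and only if, after conjugating $H$, one has $H\supset N$, $d\le2$ and $\mathfrak a_H\cap\mathfrak a^{++}\neq\emptyset$.*

### Method

The proof in [8] perturbs transfer operators on Hölder spaces, which uses the exponential moment. Our main step is a direct two-sided comparison of resolvents (Theorem 5.2). It combines a coupling estimate with an energy identity. Comparisons of dependent sums with independent ones appear, for Gibbs–Markov maps, in [1, 12].

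The coupling estimate uses the pivoting idea of Gouëzel [13], which Péneau adapted to matrices [14, 15]. We give a short self-contained version based on a union bound.

Below, $C$ and $c$ denote positive constants that may change from line to line.

## 2. Standard facts

We use the following facts from [6, Chapters 6–8]. None involves moments. The norm on $\mathfrak a$ comes from the Killing form.

**(F1)** The cocycle $\sigma$ is continuous. Moreover $|\sigma(g,x)|\le|\kappa(g)|$ and $|\kappa(gh)-\kappa(g)|\le|\kappa(h)|$.

**(F2)** Let $V$ be an irreducible real algebraic representation with highest restricted weight $\chi$. For $x=gx_0$ put $V_x=gV^N$. There is a $K$-invariant Euclidean norm on $V$, for which $A$ acts symmetrically, such that
$$\|g\|=e^{\chi(\kappa(g))},\qquad \|gv\|=e^{\chi(\sigma(g,x))}\|v\|\quad(v\in V_x).$$

**(F3)** For each simple root $\alpha$ there is such a representation $V_\alpha$ with $\dim V_\alpha^N=1$ and $\|\wedge^2g\|/\|g\|^2=e^{-\alpha(\kappa(g))}$. The highest weights $\chi_\alpha$ form a basis of $\mathfrak a^*$. The map $x\mapsto(V_{\alpha,x})_\alpha$ embeds $\mathcal F$ in $\prod_\alpha\mathbf P(V_\alpha)$.

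**(F4)** An element $\gamma$ is *loxodromic* if it is conjugate to an element of $M\exp\ell(\gamma)$ with $\ell(\gamma)\in\mathfrak a^{++}$. It then has a fixed point $x_\gamma\in\mathcal F$ which attracts a dense Zariski-open set, and $\sigma(\gamma,x_\gamma)=\ell(\gamma)$. The semigroup $\Gamma$ contains loxodromic elements. By Benoist's theorem [4], [6, Theorem 7.4], their vectors $\ell(\gamma)$ generate a dense subgroup of $\mathfrak a$.

We represent lines by unit vectors and use the metric $\operatorname{dist}(u,u')=\|u\wedge u'\|$ on $\mathbf P(V)$. It satisfies
$$\operatorname{dist}(gu,gu')\le\frac{\|\wedge^2g\|}{\|gu\|\,\|gu'\|}\operatorname{dist}(u,u').\tag{2.1}$$
For a subspace $W$, the Euclidean distance $\operatorname{dist}(u,W)$ is a $1$-Lipschitz function of the line $u$. On $\mathcal F$ we use the maximum of the metrics of the $\mathbf P(V_\alpha)$.

## 3. Two estimates without moments

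**Lemma 3.1.** *Let $V_1,\dots,V_r$ be irreducible representations and let $\delta>0$. There are a finite set $T$, flags $x_t$ and subspaces $W_{i,t}\subsetneq V_i$ for $t\in T$, and a number $\eta\in(0,1)$, with the following properties.*

*(a) For any lines $u_i\in\mathbf P(V_i)$, the proportion of $t\in T$ such that $\operatorname{dist}(u_i,W_{i,t})<\eta$ for some $i$ is at most $\delta$.*

*(b) For any $g\in G$, the proportion of $t\in T$ such that $\|g|_{V_{i,x_t}}\|<\eta\|g\|_{V_i}$ for some $i$ is at most $\delta$.*

*(c) Put $R_{i,t}=\{u:\operatorname{dist}(u,W_{i,t})\ge\eta/2\}$. For every $\varepsilon>0$ there are $q\ge1$, $p\in(0,1)$ and probability measures $\mu_t$ with $\mu^{*q}\ge\frac p{|T|}\sum_t\mu_t$, such that $\mu_t$-almost every $s$ maps $R_{i,t}$ into the $\varepsilon$-neighbourhood of $\mathbf P(V_{i,x_t})$, for all $i$. When $\dim V_i^N=1$, the map $s$ is moreover $\varepsilon$-Lipschitz on $R_{i,t}$.*

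*Proof.* Take a loxodromic $\gamma\in\operatorname{supp}\mu^{*l}$. Write $V_i=V_{i,x_\gamma}\oplus W_i$, where $W_i$ is the $\gamma$-invariant subspace corresponding to the eigenvalues of non-maximal modulus. The semigroup $\Gamma'=\bigcup_n\operatorname{supp}\mu^{*ln}$ is Zariski-dense, because its Zariski closure contains all $l$-th powers in $G$.

For $t=1,\dots,|T|$ we choose $f_t,f'_t\in\Gamma'$ successively, and set $x_t=f_tx_\gamma$ and $W_{i,t}=(f'_t)^{-1}W_i$. We require, for each $i$, that

- $V_{i,x_t}$ lies in no proper subspace that is a sum of earlier spaces $V_{i,x_{t'}}$;
- $W_{i,t}$ contains no nonzero intersection of earlier spaces $W_{i,t'}$.

These are finitely many Zariski-open conditions, each nonempty by irreducibility. So the choice is possible.

Let $D=\max_i\dim V_i$. Any $D$ of the $V_{i,x_t}$ span $V_i$, and any $D$ of the $W_{i,t}$ have zero intersection. By compactness of $\mathbf P(V_i)$ and of the unit sphere of $\operatorname{End}V_i$, there is $\eta\in(0,1)$ such that, for each $i$, fewer than $D$ values of $t$ are exceptional in (a), and likewise in (b). Taking $|T|\ge rD/\delta$ proves (a) and (b).

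For suitable integers $n_t$ and all large $k$, the element $s_{t,k}=f_t\gamma^{k-n_t}f_t'$ lies in $\operatorname{supp}\mu^{*lk}$. As $k\to\infty$, every limit point of $s_{t,k}/\|s_{t,k}\|$ in $\operatorname{End}V_i$ has kernel $W_{i,t}$ and image $V_{i,x_t}$. By compactness of $R_{i,t}$ and by (2.1), for large $k$ the mapping properties in (c) hold on a neighbourhood $O_t$ of $s_{t,k}$. Take $q=lk$, let $\mu_t$ be the normalised restriction of $\mu^{*q}$ to $O_t$, and put $p=\frac12\min_t\mu^{*q}(O_t)$. ∎

Cutting $g_n$ into blocks of length $q$ and using (c), we can realise its law as
$$g_n=w_Js_Jw_{J-1}\cdots w_1s_1w_0 .\tag{3.1}$$
Here $J$ is binomial with parameters $\lfloor n/q\rfloor$ and $p$. Given $J$ and $w_0,\dots,w_J$, the pairs $(t_j,s_j)$ are independent, $t_j$ is uniform on $T$, and $s_j$ has conditional law $\mu_{t_j}$. For each fixed $z\in(0,1)$, the expectation $\mathbb Ez^J$ decays exponentially in $n$.

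For $0\le i<j\le J+1$, let $w_{ij}=w_{j-1}s_{j-1}\cdots s_{i+1}w_i$ be the part of (3.1) strictly between positions $i$ and $j$.

**Proposition 3.2 (coupling).** *There are $C,c>0$ such that, for all $x,y\in\mathcal F$, $h\in G$ and $n\ge0$,*
$$\mathbb P\Big(|\sigma(h,g_nx)-\sigma(h,g_ny)|+\operatorname{dist}(g_nx,g_ny)>e^{-cn}\Big)\le Ce^{-cn}.$$

Exponential contraction of the distance without moments is due to Péneau [14]. We also need the cocycle term, uniformly in $h$.

*Proof.* Fix a simple root $\alpha$, and write flags for their images in $\mathbf P(V_\alpha)$. By (F3) and Markov's inequality, it suffices to prove $\mathbb E\min(1,\Xi)\le Ce^{-cn}$, where
$$\Xi=|\chi_\alpha(\sigma(h,g_nx)-\sigma(h,g_ny))|+\operatorname{dist}_{\mathbf P(V_\alpha)}(g_nx,g_ny).$$

Apply Lemma 3.1 to $V_\alpha$ with $2\delta=18^{-4}$. Say that $t$ *admits* a line $u$ if $\operatorname{dist}(u,W_t)\ge\eta$. Say that $t$ *survives* $g$ if $\|g|_{V_{\alpha,x_t}}\|\ge\eta\|g\|$.

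If $t$ survives $g$, then $\|gu\|\ge\eta\|g\|/2$ on the ball $B(x_t,\eta/4)$. On this ball the projective action of $g$ and the function $u\mapsto\log\|gu\|$ are therefore $L$-Lipschitz, with $L=4/\eta^2$. Take $\varepsilon=\eta/(2L)$, use (3.1), and condition on $J$ and $w_0,\dots,w_J$.

*A stack.* Start with an empty stack of indices. For $j=1,\dots,J$, do the following.

1. While the stack is nonempty and its top $i$ is such that $t_i$ does not survive $w_{ij}$, *pop* $i$.
2. If the stack now has top $i$, *push* $j$ provided that $t_j$ admits $w_{ij}x_{t_i}$. If the stack is empty, push $j$ provided that $t_j$ admits both $w_{0j}x$ and $w_{0j}y$. If the relevant test fails, *skip* $j$.

Finally, keep popping until the stack is empty or its top $i$ is such that $t_i$ survives both $w_{i,J+1}$ and $hw_{i,J+1}$.

*The final stack is tall.* The record of operations is a word of length at most $2J$ in the letters pop, push and skip. There are at most $3^{2J+1}$ records. A record determines the indices $i,j$ involved in each test.

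Fix a record with final height less than $J/2$. It has at least $J/4$ skips or at least $J/4$ pops.

- Given the pairs $(t_l,s_l)$ with $l<j$, the test prescribed for a skipped index $j$ fails with probability at most $2\delta$, by (a).
- Given the pairs with $l>i$, the test prescribed for a popped index $i$ fails with probability at most $2\delta$, by (b).

Reveal the pairs in increasing order if there are at least $J/4$ skips, and in decreasing order otherwise. In either case the record has probability at most $(2\delta)^{J/4}=18^{-J}$. Hence the final height is at least $J/2$, except with probability at most $3\cdot2^{-J}$.

*A tall stack contracts.* Let $i_1<\dots<i_m$ be the final stack, with $m\ge1$. Then $i_1$ was pushed on an empty stack, and $i_{k+1}$ was pushed directly on $i_k$. Let $u_k,u_k'$ be the images of $x,y$ under $s_{i_k}w_{0,i_k}$. We claim that
$$u_k,u'_k\in B(x_{t_{i_k}},\varepsilon),\qquad \operatorname{dist}(u_k,u_k')\le2^{-k}.$$

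For $k=1$ this follows from (c). Suppose it holds for $k$, and put $w=w_{i_k,i_{k+1}}$. Since $t_{i_k}$ survives $w$, the lines $wu_k$ and $wu'_k$ are within $L\varepsilon=\eta/2$ of $wx_{t_{i_k}}$. That line is admitted by $t_{i_{k+1}}$, so $wu_k$ and $wu_k'$ lie in $R_{t_{i_{k+1}}}$. Now (c) and $L\varepsilon\le1/2$ give the claim for $k+1$.

Put $w=w_{i_m,J+1}$. Then $g_nx=wu_m$ and
$$\chi_\alpha(\sigma(h,g_nx))=\log\|hwu_m\|-\log\|wu_m\|,$$
and similarly for $y$. Since $t_{i_m}$ survives $w$ and $hw$, we get $\Xi\le3L2^{-m}$. Therefore
$$\mathbb E\min(1,\Xi)\le\mathbb E\big(3\cdot2^{-J}+3L2^{-J/2}\big)\le Ce^{-cn}.\qquad∎$$

**Proposition 3.3.** *Let $L\subset G$ be an algebraic subgroup containing no conjugate of $N$. For every compact $\Omega\subset G/L$ there are $C,c>0$ such that $\sup_x\mathbb P(g_nx\in\Omega)\le Ce^{-cn}$ for all $n$.*

*Proof.* As in [8], use Chevalley's theorem to realise $G/L$ as an orbit in some $\mathbf P(V)$. Write $V=\bigoplus_i V_i$ with the $V_i$ irreducible, and give $V$ the orthogonal sum of the norms in (F2).

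The set $Y=\bigcup_{x\in\mathcal F}\mathbf P(\bigoplus_iV_{i,x})$ is compact, and each of its points is fixed by a conjugate of $N$. So $Y$ is disjoint from the orbit, and $\operatorname{dist}(\Omega,Y)>0$. Apply Lemma 3.1 with $\delta=1/16$, and choose $\varepsilon\le1/2$ with $2\varepsilon/\eta<\operatorname{dist}(\Omega,Y)$.

Let $v=\sum v_i$ span the starting line. Call an index $j$ in (3.1) *good* if

1. every nonzero $w_{0j}v_i$ spans a line at distance at least $\eta$ from $W_{i,t_j}$;
2. $w=w_{j,J+1}$ satisfies $\|w|_{V_{i,x_{t_j}}}\|\ge\eta\|w\|_{V_i}$ for every $i$.

If no index is good, one of the two conditions fails for at least $J/2$ indices. Take a union bound over the set of these indices, revealing the pairs forwards for condition 1 and backwards for condition 2. This bounds the conditional probability that no index is good by $2\cdot2^J\delta^{J/2}=2\cdot2^{-J}$.

Suppose $j$ is good. Then $s_jw_{0j}v_i=u_i+u_i'$ with $u_i\in V_{i,x_{t_j}}$ and $\|u_i'\|\le2\varepsilon\|u_i\|$. By (F2), $w$ multiplies all norms on $V_{i,x_{t_j}}$ by the same factor. Hence $\|wu'_i\|\le(2\varepsilon/\eta)\|wu_i\|$. The line spanned by $g_nv$ is thus within $2\varepsilon/\eta$ of $Y$, so it is not in $\Omega$. Averaging over $J$ finishes the proof. ∎

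## 4. The dichotomy on $\mathcal F\times E$

In Sections 4 and 5, $\mathfrak b$ is any subspace of $\mathfrak a$, and $E=\mathfrak a/\mathfrak b$. We define $\rho$ and $\varphi$ as before. The group $G$ acts transitively on $\mathcal F\times E$ by
$$g(x,t)=(gx,\,t+\bar\sigma(g,x)),$$
and the stabiliser of $(x_0,0)$ is $\pi^{-1}(\mathfrak b)$. Put
$$X_k^x=\bar\sigma(b_k,g_{k-1}x),\qquad S_n^x=\sum_{k=1}^nX^x_k=\bar\sigma(g_n,x),\qquad D^{x,y}=\sum_{k\ge1}|X_k^x-X_k^y| .$$
Conditioning on $b_k$ and applying Proposition 3.2 with $h=b_k$ gives
$$\sup_{x,y}\mathbb P\big(|X_k^x-X_k^y|>Ce^{-ck}\big)\le Ce^{-ck}.\tag{4.1}$$

It follows that
$$\lim_{R\to\infty}\sup_{x,y}\mathbb P(D^{x,y}>R)=0,\qquad\lim_{r\to0}\ \sup_{\operatorname{dist}(x,y)\le r}\mathbb E\min(1,D^{x,y})=0.\tag{4.2}$$
Indeed, by (4.1) the terms with $k>l$ sum to at most $Ce^{-cl}$, outside an event of probability at most $Ce^{-cl}$. The sum of the first $l$ terms is at most $2\sum_{k\le l}|\kappa(b_k)|$. For each realisation, it is also a continuous function on $\mathcal F^2$ vanishing on the diagonal.

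The next lemma adapts the classical argument of Choquet and Deny [9].

**Lemma 4.1.** *Let $F:\mathcal F\times E\to\mathbb R$ be bounded, uniformly continuous and harmonic, meaning that $F(z)=\int F(gz)\,d\mu(g)$ for all $z$. Then $F$ is constant.*

*Proof.* Let $\mathcal H$ be the closure of the set of $E$-translates of $F$, for locally uniform convergence. It is compact, translation-invariant, and consists of harmonic functions.

Fix a loxodromic $\gamma\in\Gamma$ and put $v=\bar\ell(\gamma)$. For $f\in\mathcal H$ let $f_v(x,t)=f(x,t+v)-f(x,t)$. Let $m$ be the maximum of $f_v(x,0)$ over $(f,x)\in\mathcal H\times\mathcal F$. Each $f_v$ is harmonic, continuous and bounded above by $m$. So if $f_v(z)=m$, then $f_v=m$ on $\Gamma z$.

The set of $x$ such that $f_v(x,0)=m$ for some $f\in\mathcal H$ is therefore nonempty, closed and $\Gamma$-invariant. By Zariski density it meets the basin of attraction of $x_\gamma$, so it contains $x_\gamma$. For the corresponding $f$ we get $f_v(x_\gamma,nv)=m$ for all $n\ge0$. Summing gives $nm\le2\|F\|_\infty$ for all $n$, so $m\le0$.

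The same argument applies to $-F$, so $v$ is a period of $F$. By (F4) and continuity, $F$ does not depend on $t$. Finally, $F(x)-F(y)=\mathbb E[F(g_nx)-F(g_ny)]\to0$ by Proposition 3.2. ∎

**Proposition 4.2.** *Exactly one of the following holds.*

*(T) The walk on $\mathcal F\times E$ is uniformly transient.*

*(R) For every $x$, almost surely every point of $E$ is a cluster point of $(S_n^x)$. In particular, the walk is uniformly recurrent.*

*Proof.* By (4.2), the number $p=\mathbb P(|S_n^x|\to\infty)$ does not depend on $x$.

Suppose $p>0$. Fix $R>0$ and $y\in\mathcal F$. Choose $R'$ with $\sup_x\mathbb P(D^{x,y}>R')\le p/4$. Then choose $l\ge1$ with $\mathbb P(|S_n^y|>2R+R'\ \forall n\ge l)\ge p/2$. This gives
$$\inf_x\mathbb P(|S_n^x|>2R\ \ \forall n\ge l)\ge p/4 .$$
For fixed $(x,t)$, consider the events
$$\{|t+S_n^x|\le R\}\cap\{|S_{n'}^x-S_n^x|>2R\ \ \forall n'\ge n+l\},\qquad n\ge0.$$
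At most $l$ of them occur simultaneously. The Markov property gives $\sum_n\mathbb P(|t+S_n^x|\le R)\le4l/p$, which is (T).

Suppose $p=0$, so that $(S_n^x)$ almost surely has a cluster point. Put
$$\psi(t)=\max(0,1-|t|),\qquad\Phi(x,t)=\limsup_n\psi(t+S_n^x),\qquad F=\mathbb E\Phi .$$
By (4.2), $F$ is uniformly continuous. Also
$$\mathbb E[\Phi(x,t)\mid b_1,\dots,b_n]=F(g_n(x,t)).$$
So $F$ is harmonic, and by Lemma 4.1 it equals a constant $m$. By martingale convergence, $\Phi(x,t)=m$ almost surely.

For fixed $x$, this holds simultaneously for all $t$ in a countable dense set. The existence of a cluster point forces $m=1$. Hence $-t$ is a cluster point for each of these $t$. The set of cluster points is closed, so (R) holds. ∎

**Lemma 4.3.** *If $\mathfrak b\cap\mathfrak a^{++}=\emptyset$, then (T) holds.*

*Proof.* Fix a simple root $\alpha$. Choose a basis of $V_\alpha$ consisting of unit vectors $e_j\in V_{\alpha,y_j}$, with $y_j\in\mathcal F$. Then
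$$\|g\|\le C\max_j\|ge_j\|,\qquad \|\wedge^2g\|\le C\|g\|^2\max_{j,k}\operatorname{dist}(gy_j,gy_k).$$
The first inequality, with (4.2) for $E=\mathfrak a$, shows that $\chi_\alpha(\kappa(g_n)-\sigma(g_n,x))$ is almost surely bounded. The second, with Proposition 3.2 and the Borel–Cantelli lemma, shows that $\alpha(\kappa(g_n))\to\infty$ almost surely.

Both statements hold for every $\alpha$. So the distance from $\sigma(g_n,x)$ to $\mathfrak a\setminus\mathfrak a^{++}$, and hence to $\mathfrak b$, tends to infinity. This excludes (R). ∎

## 5. Comparison with independent steps

Assume $\dim E\ge1$. Let $\xi_0$ have law $\nu$ and be independent of $(b_k)$. Put
$$\xi_n=g_n\xi_0,\qquad X_n=X_n^{\xi_0},\qquad S_n=S_n^{\xi_0}.$$
The sequence $(\xi_{n-1},b_n)$ is stationary, and each $X_n$ has law $\rho$.

**Lemma 5.1.** *For every $B>0$ there are $k\ge1$ and $r>0$ such that*
$$\max_{j\le k}\|e^{i\theta(S_j)}-1\|_2\ge B|\theta|\qquad\text{whenever }|\theta|\le r.$$

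*Proof.* Otherwise there are nonzero $\theta_k\to0$ with $\|e^{i\theta_k(S_j)}-1\|_2<B|\theta_k|$ for all $j\le k$. Let $\vartheta$ be a limit point of $\theta_k/|\theta_k|$. By Fatou's lemma, $\|\vartheta(S_j)\|_2\le B$ for all $j$. By (4.2) there is then $R$ such that
$$\mathbb P(|\vartheta(S_j^x)|>R)\le\tfrac14\qquad\text{for all }j\text{ and }x.$$

Fix $x$, and let $\tau$ be the first $n$ with $|\vartheta(S_n^x)|>2R$. The Markov property at $\tau$ gives
$$\tfrac34\,\mathbb P(\tau\le j)\le\mathbb P(|\vartheta(S_j^x)|>R)\le\tfrac14.$$
Hence $\mathbb P(\tau<\infty)\le\frac13$. But Proposition 4.2, applied to $E/\ker\vartheta$, shows that $\vartheta(S_n^x)$ is almost surely unbounded in both cases (T) and (R). This is a contradiction. ∎

**Theorem 5.2.** *There are $r,C>0$ such that, for all $|\theta|\le r$ and $\frac12\le s<1$,*
$$C^{-1}\operatorname{Re}\frac1{1-s\varphi(\theta)}\ \le\ \sum_{n\ge0}s^n\,\mathbb E\cos\theta(S_n)\ \le\ C\operatorname{Re}\frac1{1-s\varphi(\theta)} .$$
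*Moreover, $1-\operatorname{Re}\varphi(\theta)\ge C^{-1}|\theta|^2$ for $|\theta|\le r$.*

We use an elementary observation. If $z,w\in\mathbb C$ have positive real parts, then
$$|z-w|\le C\min(\operatorname{Re}z,\operatorname{Re}w)\quad\Longrightarrow\quad(1+C)^{-3}\le\frac{\operatorname{Re}(1/z)}{\operatorname{Re}(1/w)}\le(1+C)^3.\tag{5.1}$$
Indeed, the real parts of $z$ and $w$ agree up to a factor $1+C$, and so do their moduli.

*Proof.* All constants below are independent of $\theta$ and $s$. Put
$$\beta=\|e^{i\theta(X_1)}-1\|_2,\qquad\text{so that}\qquad\beta^2=2(1-\operatorname{Re}\varphi(\theta)).$$
Define
$$\mathcal Lf(x)=\mathbb E\big[e^{i\theta(X_1^x)}f(b_1x)\big],\qquad u(x)=\sum_{n\ge0}s^n\,\mathbb Ee^{i\theta(S_n^x)},\qquad m=\int u\,d\nu .$$
Then $u$ is bounded and $u=1+s\mathcal Lu$. The sum to be estimated is $\operatorname{Re}m$.

*Step 1: $u$ is nearly constant.* Choose $r_k>0$ such that
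$$C_0:=\sum_kr_k<\infty,\qquad\sum_k\sqrt{p_k}\le\frac1{16},\qquad\text{where } p_k=\sup_{x,y}\mathbb P(|X_k^x-X_k^y|>r_k).$$
To do so, take $r_k=Ce^{-ck}$ from (4.1) for all sufficiently large $k$. For the finitely many remaining $k$, take $r_k$ large and use $|X_k^x-X_k^y|\le2|\kappa(b_k)|$.

Let $Y_k^{x,y}=e^{i\theta(X_k^x)}-e^{i\theta(X_k^y)}$ and $\Delta(x,y)=\sum_k\mathbb E|Y_k^{x,y}|$. The Cauchy–Schwarz inequality gives
$$\Delta(x,y)\le C_0|\theta|+\sum_k\sqrt{p_k}\,\big(\mathbb E|Y_k^{x,y}|^2\big)^{1/2}.$$
We have $|Y^{x,y}_k|\le2$. By stationarity, the norm of $Y_k$ in $L^2(\nu\otimes\nu\otimes\mathbb P)$ is at most $2\beta$. Hence, for small $\theta$,
$$\sup\Delta\le\tfrac12,\qquad\|\Delta\|_{L^2(\nu\otimes\nu)}\le C_0|\theta|+\beta/8 .$$

Consider the telescoping identity
$$e^{i\theta(S_n^x)}-e^{i\theta(S_n^y)}=\sum_{k=1}^ne^{i\theta(S^y_{k-1})}\,Y_k^{x,y}\,e^{i\theta(S_n^x-S_k^x)} .$$
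Multiply by $s^n$, sum over $n$, and apply the Markov property at time $k$. This yields
$$u(x)-u(y)=\sum_{k\ge1}s^k\,\mathbb E\big[e^{i\theta(S_{k-1}^y)}\,Y_k^{x,y}\,u(g_kx)\big].$$
Thus $|u(x)-u(y)|\le\|u\|_\infty\Delta(x,y)$. Integrating in $y$ gives $\|u\|_\infty\le2|m|$. Since $u\not\equiv0$, we have $m\ne0$.

Put $f=u/m$ and $z=1/m$. Then
$$f=z+s\mathcal Lf,\qquad\int f\,d\nu=1,\qquad\|f-1\|_{L^2(\nu)}\le2C_0|\theta|+\beta/4 .\tag{5.2}$$

*Step 2: two identities.* Put $w=1-s\varphi(\theta)$, so that $\operatorname{Re}w=1-s+s\beta^2/2$. Integrate the equation in (5.2). Since $\xi_1$ has law $\nu$, we get
$$w-z=s\,\mathbb E\big[(e^{i\theta(X_1)}-1)(f(\xi_1)-1)\big],\qquad\text{so}\qquad|z-w|\le\beta\|f-1\|_2 .\tag{5.3}$$

Next let $Q=\|e^{i\theta(X_1)}f(\xi_1)-f(\xi_0)\|_2$. Then $Q^2=2\|f\|_2^2-2\operatorname{Re}\langle\mathcal Lf,f\rangle$ in $L^2(\nu)$. Taking the inner product of the equation in (5.2) with $f$ gives
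$$\operatorname{Re}z=(1-s)\|f\|_2^2+\frac s2Q^2\ \ge\ 1-s+\frac s2Q^2 .\tag{5.4}$$

*Step 3: the energy $Q$ dominates $\beta$.* By stationarity and the triangle inequality,
$$\|e^{i\theta(S_j)}f(\xi_j)-f(\xi_0)\|_2\le jQ.$$
With (5.2) this gives
$$\|e^{i\theta(S_j)}-1\|_2\le jQ+4C_0|\theta|+\beta/2 .$$
For $j=1$ the left side is $\beta$, so $\beta\le2Q+8C_0|\theta|$. Substituting this back,
$$\|e^{i\theta(S_j)}-1\|_2\le(j+1)Q+8C_0|\theta|\qquad(j\ge1).$$

The coefficient of $|\theta|$ does not depend on $j$. Apply Lemma 5.1 with $B=8C_0+1$, and let $k$ be the resulting integer. For small $\theta$ we get $|\theta|\le(k+1)Q$, and hence $\beta\le CQ$.

Since $\|e^{i\theta(S_j)}-1\|_2\le j\beta$, the same lemma gives $|\theta|\le k\beta$. This proves the last assertion of the theorem. By (5.2) it also gives $\|f-1\|_2\le C\beta$.

Now (5.3) gives $|z-w|\le C\beta^2$, while $\operatorname{Re}w\ge\beta^2/4$ and, by (5.4), $\operatorname{Re}z\ge c\beta^2$. Both real parts are positive. The theorem follows from (5.1). ∎

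**Corollary 5.3.** *Case (R) holds if and only if the walk $(Z_n)$ on $E$ with independent steps of law $\rho$ is recurrent.*

*Proof.* Let $k_0\ge0$ be a nonzero smooth even function on $E^*$, supported in $|\theta|\le r/2$. Put
$$\psi(t)=\int (k_0*k_0)(\theta)\cos\theta(t)\,d\theta .$$
This is a nonnegative Schwartz function with $\psi(0)>0$. Integrate Theorem 5.2 against $k_0*k_0$ and let $s\uparrow1$. We obtain
$$\sum_n\mathbb E\psi(S_n)=\infty\iff\sum_n\mathbb E\psi(Z_n)=\infty .$$

In case (R) the first series diverges, because $0$ is almost surely a cluster point of $(S_n)$. In case (T) it converges, because the expected number of visits to a unit ball is bounded uniformly in its centre and $\psi$ decays rapidly. By the classical dichotomy for independent steps, the same reasoning shows that the second series diverges exactly when $(Z_n)$ is recurrent. ∎

## 6. Proof of Theorem A

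Let $H_1\subset H_2$ be closed subgroups. Uniform transience of $G/H_2$ implies uniform transience of $G/H_1$, and exponential bounds pass from $G/H_2$ to $G/H_1$ in the same way. If $H_2/H_1$ is compact, the map $G/H_1\to G/H_2$ is proper. Uniform recurrence and uniform transience then pass in both directions.

**Lemma 6.1.** *Let $H$ be closed, with $H/H^\circ$ amenable. If the Zariski closure $L$ of $H$ contains $N$, then $H\cap P$ is cocompact in $H$.*

*Proof.* The Lie algebra $\mathfrak h$ is $\operatorname{Ad}L$-invariant, so it is an ideal of $\mathfrak l$. The group $H^\circ$ acts trivially on $\mathfrak l/\mathfrak h$. The image of $H$ in $\mathrm{GL}(\mathfrak l/\mathfrak h)$ is therefore amenable as a discrete group. By the Tits alternative [17] it is virtually solvable. By Zariski density so is the image of $L$. Hence $\mathfrak l/\mathfrak h$ is solvable.

Take a Levi decomposition $\mathfrak l=\mathfrak r\oplus\mathfrak u$, where $\mathfrak r$ is the Lie algebra of a reductive subgroup and $\mathfrak u$ that of the unipotent radical. Let $\mathfrak s=[\mathfrak r,\mathfrak r]$, and let $S$ be the corresponding connected subgroup. Since $\mathfrak s$ is semisimple and $\mathfrak l/\mathfrak h$ is solvable, $S\subset H$.

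For $x=gx_0$ write $\mathfrak n_x=\operatorname{Ad}(g)\mathfrak n$. The map $x\mapsto\mathfrak n_x$ is injective. The set
$$Y=\{x\in\mathcal F:\mathfrak n_x\subset\mathfrak l\}$$
is compact, $L$-invariant, and contains $x_0$.

Each $\mathfrak n_x$ is maximal among subalgebras of $\mathfrak g$ consisting of nilpotent elements. For $x\in Y$, this forces $\mathfrak n_x=(\mathfrak n_x\cap\mathfrak s)\oplus\mathfrak u$, where $\mathfrak n_x\cap\mathfrak s$ is a maximal such subalgebra of $\mathfrak s$. These subalgebras of $\mathfrak s$ are all conjugate under $S$ [7, §8]. So $S$ is transitive on $Y$. Hence $Hx_0=Y$ is compact, which proves the lemma. ∎

**Lemma 6.2.** *If $B\subset P$ is a closed subgroup not containing $N$, then the walk on $G/B$ is uniformly transient.*

*Proof.* Let $\mathfrak b=\operatorname{span}\pi(B)$. If $\mathfrak b\cap\mathfrak a^{++}=\emptyset$, use $B\subset\pi^{-1}(\mathfrak b)$ and Lemma 4.3.

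Otherwise $\pi(B)$, which contains a lattice of $\mathfrak b$, meets the open cone $\mathfrak b\cap\mathfrak a^{++}$. So $B$ contains an element $man$ with $\log a\in\mathfrak a^{++}$. Such an element is conjugate to $ma$ under $N$. After conjugating $B$ by an element of $N$, we may assume that $h=ma\in B$. Note that $h^{-k}nh^k\to e$ for every $n\in N$.

Choose $k_j\to\infty$ with $m^{k_j}\to e$. If $nz\in B$ with $n\in N$ and $z\in MA$, then $h^{-k_j}nzh^{k_j}\to z$. So $z$ and $n$ both lie in $B$. Thus
$$B=N'(B\cap MA),\qquad N'=B\cap N\neq N.$$

The group $N'$ is connected. Indeed, $h$ normalises its identity component, and for $n\in N'$ the element $h^{-k}nh^k$ eventually lies in that component. As a connected subgroup of a unipotent group, $N'$ is algebraic.

Therefore $B$ is contained in the algebraic group $N'\cdot N_{MA}(N')$. All unipotent elements of this group lie in $N'$, so it contains no conjugate of $N$. Proposition 3.3 applies. ∎

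*Proof of Theorem A.* Let $L$ be the Zariski closure of $H$. If $L$ contains no conjugate of $N$, apply Proposition 3.3.

Otherwise we may assume $N\subset L$, conjugating $H$ if necessary. By Lemma 6.1 we may replace $H$ with $B=H\cap P$. If $N\not\subset H$, Lemma 6.2 gives uniform transience. This proves part 1.

Suppose $N\subset H$. Since $\pi(B)$ contains a lattice of $\mathfrak a_H$, there is a compact set $\Omega\subset\mathfrak a_H$ with $\pi^{-1}(\mathfrak a_H)=M\exp(\Omega)B$. So $B$ is cocompact in $\pi^{-1}(\mathfrak a_H)$, and we may replace $G/B$ with $\mathcal F\times E$. If $d=0$, this space is compact. If $d\ge1$, Proposition 4.2 and Corollary 5.3 give the dichotomy and part 2. ∎

## 7. Corollaries and examples

Let $\omega$ be the $K$-invariant probability measure on $\mathcal F$. Then
$$\sup_{g\in G}\|\sigma(g,\cdot)-\kappa(g)\|_{L^2(\omega)}<\infty.\tag{7.1}$$
To see this, reduce by $K$-invariance to $g=\exp\kappa(g)$. Let $e_x$ be a unit vector in $V_{\alpha,x}$. By (F2),
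$$0\le\chi_\alpha(\kappa(g)-\sigma(g,x))\le-\log|\langle e_x,e_{x_0}\rangle|.$$
The function $\langle e_x,e_{x_0}\rangle^2$ is real-analytic and not identically zero on the compact connected manifold $\mathcal F$. Its logarithm is therefore square-integrable.

The next lemma is a form of Péneau's regularity estimate for $\nu$ [14]. We derive it from Proposition 3.2.

**Lemma 7.1.** *If $\mu$ has a first moment, then $\sup_{h\in G}\int|\sigma(h,x)-\kappa(h)|\,d\nu(x)<\infty$.*

*Proof.* Let $y$ have law $\omega$ and be independent of $(b_k)$. Put $\check g_k=b_1\cdots b_k$ and
$$T_k=\sigma(h,\check g_ky)-\sigma(h,\check g_{k-1}y).$$
Apply Proposition 3.2 to the flags $b_ky$ and $y$. It gives
$$\mathbb P(|T_k|>Ce^{-ck}\mid b_k,y)\le Ce^{-ck}.$$

By the cocycle identity,
$$T_k=\sigma(h\check g_k,y)-\sigma(h\check g_{k-1},y)-\sigma(\check g_k,y)+\sigma(\check g_{k-1},y).$$
By (7.1) and (F1), $|T_k|\le2|\kappa(b_k)|+R_k$, where $\|R_k\|_2$ is bounded uniformly in $k$ and $h$. Combining the two bounds and using Cauchy–Schwarz for $R_k$, we get $\mathbb E|T_k|\le Ce^{-ck/2}$.

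Summing over $k$ and using (7.1) again shows that $\mathbb E|\sigma(h,\check g_ky)-\kappa(h)|$ is bounded uniformly in $k$ and $h$. By Proposition 3.2 and stationarity, the law of $\check g_ky$ converges to $\nu$. The lemma follows by continuity of $\sigma(h,\cdot)$. ∎

*Proof of Corollary B.* By Theorem 5.2, $\operatorname{Re}\frac1{1-s\varphi(\theta)}\le C|\theta|^{-2}$ near $0$. This bound is integrable when $d\ge3$, which proves part 1.

For part 2 we may assume $d\ge1$. The measure $\rho$ has mean $\bar\lambda_\mu$. If this mean is nonzero, the $\rho$-walk is transient. Assume that it is zero, and write
$$X_1=U+U',\qquad U=\bar\kappa(b_1)-\mathbb E\bar\kappa(b_1).$$
Both $U$ and $U'$ are centred, and both are bounded by $C(1+|\kappa(b_1)|)$. Lemma 7.1 gives $\mathbb E[\,|U'|\mid b_1]\le C$. Hence $\mathbb E|U||U'|$ and $\mathbb E|U'|^2$ are finite. It follows that
$$|\varphi(\theta)-\mathbb Ee^{i\theta(U)}|\le\big|\mathbb E(e^{i\theta(U)}-1)(e^{i\theta(U')}-1)\big|+\big|\mathbb Ee^{i\theta(U')}-1\big|\le C|\theta|^2 .$$

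Let $\varphi_1$ be the characteristic function of $U+\zeta$. Then $|\varphi-\varphi_1|\le C|\theta|^2$. Near $0$, both $1-\operatorname{Re}\varphi$ and $1-\operatorname{Re}\varphi_1$ are at least $c|\theta|^2$. Apply (5.1) to $1-s\varphi$ and $1-s\varphi_1$. The two Chung–Fuchs integrals diverge together, and Theorem A completes the proof. ∎

**A family of measures.** Suppose that $H\supset N$ and that $\mathfrak a_H$ meets $\mathfrak a^{++}$. Then $\mathfrak a^{++}$ projects onto $E$.

For a probability measure $\tau$ on $\mathfrak a^{++}$, let $\mu_\tau$ be the law of $k\exp(v)k'$. Here $k,k',v$ are independent, $k$ and $k'$ are Haar-distributed on $K$, and $v$ has law $\tau$. The stationary measure of $\mu_\tau$ is $\omega$, so the step law $\rho_\tau$ depends affinely on $\tau$. If $\tau$ has a nonzero absolutely continuous part, then so does $\mu_\tau$, and $\mu_\tau$ is Zariski-dense.

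Let $\tau$ range over compactly supported absolutely continuous measures. The means of the $\rho_\tau$ form a convex subset of $E$. By (7.1), this set is within bounded distance of every point of $E$, so it equals $E$.

Consequently, whenever $\rho_{\tau_1}$ has a first moment, there is a compactly supported absolutely continuous $\tau_0$ such that $\rho_\tau$ is centred for $\tau=(\tau_0+\tau_1)/2$. We call the Zariski-dense measure $\mu_\tau$ a *centring* of $\tau_1$.

**Example 1: recurrence with arbitrarily heavy tails.** Let $d\le2$, and let $\tau_1$ be any probability measure on a ray in $\mathfrak a_H\cap\mathfrak a^{++}$. By (7.1), $\rho_{\tau_1}$ has a second moment. A centring of $\tau_1$ therefore has a centred, square-integrable step law. It is uniformly recurrent by Theorem A, although it need not have a moment of any positive order.

*Proof of Corollary C.* Necessity follows from Theorem A(1), Corollary B(1) and Lemma 4.3, using the reduction to $\mathcal F\times E$ in Section 6. Sufficiency follows from Example 1. ∎

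**Example 2: the second moment is sharp.** In the same setting let $d=2$. Choose $v_1,v_2\in\mathfrak a^{++}$ projecting to a basis of $E$. Let $R$ have density proportional to $t^{-3}\log^2t$ on $[e,\infty)$, and let $I$ be independent and uniform on $\{1,2\}$. Let $\mu$ be a centring of the law of $Rv_I$. Then $\mu$ has all moments of order less than $2$, and $\lambda_\mu\in\mathfrak a_H$.

For small $\theta\neq0$, choose $i$ with $|\theta(\bar v_i)|\ge c|\theta|$. The event
$$\{I=i,\quad 1\le R|\theta(\bar v_i)|\le2,\quad |\zeta|\le1\}$$
has probability at least $c|\theta|^2\log^2(1/|\theta|)$. With $\varphi_1$ as in the proof of Corollary B, this gives
$$1-\operatorname{Re}\varphi_1(\theta)\ge c|\theta|^2\log^2(1/|\theta|).$$
The reciprocal of the right side is integrable near $0$ in dimension two. By Corollary B the walk is uniformly transient, although $d=2$ and $\lambda_\mu\in\mathfrak a_H$.

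**Example 3: a hypothesis on $H$ is needed.** Let $H\subset\mathrm{SL}_2(\mathbb R)$ be a Schottky group of rank two, with limit set $\Lambda$. Let $\mu$ be uniform on its free generators and their inverses. This measure is Zariski-dense, and its walk fixes the point $eH$.

Choose $g$ with $g\Lambda\cap\Lambda=\emptyset$. The map $H\to G/H$, $h\mapsto hgH$, is proper. Otherwise $h_ngh_n'$ would stay bounded for some $h_n,h_n'\in H$ with $h_n\to\infty$. For a point $o$ of the hyperbolic plane, $h_n^{-1}o$ and $gh'_no$ would then stay at bounded distance, and would accumulate at a point of $\Lambda\cap g\Lambda$.

The simple random walk on the free group is transient. So the walk from $gH$ is transient, while the walk from $eH$ is recurrent.
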